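\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\def\E{\mathbf{E}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\e{\varepsilon}
\def\re{{\rm e}}
\def\rO{{\rm O}}
\def\ro{{\rm o}}

\begin{document}
\title{The Fundamental Lemma for Combinatorial Assemblies:\\
the Optimal Rate and the Optimal Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\footnotetext{{\it AMS subject classification.} Primary 60C05; secondary 05A16, 60E10.}

\begin{abstract}
We study the total variation distance between the counts of components of
sizes at most $r$ in a random assembly of size $n$ and independent Poisson
variables with means $\lambda_j$. In the weakly logarithmic class
$\theta'\le j\lambda_j\le\theta''$, the largest possible distance is shown to
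have the exact order $(r/n)^{\min\{1,\theta'\}}$ for $1\le r\le n$. We then
find all sequences that can replace either of the two constants. A bounded
minorant suffices if and only if, for each prime $p$, it has positive lower
density outside the multiples of $p$. The distance is then determined up to a
logarithmic factor, which cannot be removed. A majorant suffices if and only
if it satisfies an explicit non-concentration condition. The results apply, in
particular, to permutations with cycle lengths in an arbitrary set of positive
lower density.
\end{abstract}

\section{Introduction}

The small components of a large random combinatorial structure are often
almost independent. A quantitative form of this principle is called the
Fundamental Lemma, after Kubilius' lemma in probabilistic number theory.
E.~Manstavi\v cius \cite{M09} proved that, for assemblies, it requires no
asymptotic regularity of the parameters: an upper and a lower bound are enough.
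Two questions remain. What is the true rate of approximation, and how far can
each of the two bounds be relaxed? We answer both.

We first recall the setting (see \cite{ABT}). An \emph{assembly} $\sigma$ of
size $n$ is a partition of an $n$-set into components, each component of size
$j$ carrying one of $m_j$ structures. Let $k_j(\sigma)$ count the components of
size $j$, and let $\mu_n(\{\sigma\})$ be proportional to
$\prod_jw_j^{k_j(\sigma)}$, where $w_j\ge0$. Write
$\ell(\bar s)=s_1+2s_2+\cdots+ns_n$. The vector
$\bar k(\sigma)=(k_1(\sigma),\dots,k_n(\sigma))$ obeys the Conditioning Relation
\begin{equation}\label{CR}
 \mu_n\big(\bar k(\sigma)=\bar s\big)=P\big(\bar\xi=\bar s\,\big|\,\ell(\bar\xi)=n\big).
\end{equation}
Here $\bar\xi=(\xi_1,\dots,\xi_n)$ has independent Poisson coordinates with
means $\lambda_j=u^jm_jw_j/j!$, and $u>0$ is a free parameter. We call
$d_j=j\lambda_j$ the \emph{weights}. Every nonnegative sequence $d=(d_j)$
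occurs, for instance for permutations with $w_j=d_j$. Provided that
$P(\ell(\bar\xi)=n)>0$, set
\[
 \rho_d(r,n)=\sup_{U\subset\Z_+^r}
 \big|\mu_n\big((k_1,\dots,k_r)\in U\big)-P\big((\xi_1,\dots,\xi_r)\in U\big)\big|,
 \qquad 1\le r\le n.
\]

\smallskip
{\bf Definition.} {\it For sequences $0\le b_j\le B_j$, let $R(b,B;r,n)$ be the
supremum of $\rho_d(r,n)$ over all $d$ with $b_j\le d_j\le B_j$ for which it is
defined. The pair $(b,B)$ is called admissible if $R(b,B;r,n)\to0$ as
$r/n\to0$.}
\smallskip

We identify constants with constant sequences. The symbols $\ll$ and $\asymp$
have their usual meaning. The implied constants may depend on the bounding
sequences, but not on $r$, $n$, or the choice of $d$ between the bounds.

An assembly is \emph{weakly logarithmic} if $0<\theta'\le d_j\le\theta''$. The
Fundamental Lemma of \cite{M09} asserts that
$R(\theta',\theta'';r,n)\ll(r/n)^{c_1}$. The exponent $c_1$ obtained there is
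always less than $1/2$, and it is about $\theta'^2/8$ for small $\theta'$. The
same approximation is the subject of \cite{M12}, and it is carried over to
multisets in \cite{MP}. For logarithmic assemblies, where $d_j$ converges, the
bound $\rO(r/n)$ is known under further regularity assumptions
\cite{AST}, \cite{ABT}.

\begin{thm}[Fundamental Lemma]\label{T1}
Let $0<\theta'<\theta''$ and $\theta=\min\{1,\theta'\}$. Then
\[
 R(\theta',\theta'';r,n)\asymp(r/n)^{\theta}
\]
uniformly in $1\le r\le n$.
\end{thm}

The exponent $\theta$ has appeared in two related problems. V.~Zacharovas
\cite[Chapter~1, Lemma~2]{Z} proved a H\"older estimate with this exponent for
the coefficients of $\exp\{\sum_j d_jz^j/j\}$. A.~D.~Barbour and A.~P\'osfai
\cite{BP} found the order of the distance between $\sum_{r<j\le n}j\xi_j$ and
its unit translate for constant weights, up to a logarithm at weight $1$. Both
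works split off the constant part of the weights, and we borrow this device.
For the upper bound in Theorem~\ref{T1}, the additional ingredient is an
estimate for all shifts of length up to $r$ with no logarithmic loss.

We next allow the weights to vanish. A.~D.~Barbour and B.~Nietlispach \cite{BN}
did so for quasi-logarithmic structures. They assume that the block averages of
$d_j$ converge, and that every block contains pairs of weights bounded away
from zero at certain prescribed distances. The problem of obtaining sharper
smoothness estimates for weights with gaps is raised at the end of \cite{BP}.
It turns out that concentration on the multiples of a prime is the only
obstruction. Put
\[
 H_b(r,n)=\max_{|t|\le\pi}\ \min\{1,r|t|\}
 \exp\bigg\{-\sum_{r<j\le n}\frac{b_j(1-\cos jt)}{j}\bigg\}.
\]

\begin{thm}\label{T2}
Let $b_j\ge0$ and $\sup_jb_j<\theta''$. The following are equivalent:
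\begin{itemize}
\item[$(i)$] the pair $(b,\theta'')$ is admissible;
\item[$(ii)$] $R(b,\theta'';r,n)\ll(r/n)^c$ for some $c>0$;
\item[$(iii)$] for every prime $p$,
\begin{equation}\label{prime}
 \liminf_{x\to\infty}\frac1x\sum_{j\le x,\ p\nmid j}b_j>0.
\end{equation}
\end{itemize}
If they hold, then, uniformly in $1\le r\le n$,
\begin{equation}\label{two}
 H_b(r,n)\ll R(b,\theta'';r,n)\ll H_b(r,n)\log(2n/r).
\end{equation}
Neither side of $(\ref{two})$ can be improved in general. The lower one is
attained for constant $b>0$. The upper one is attained, with $r=1$, for some
$b$ satisfying $(iii)$.
\end{thm}

The upper bound in (\ref{two}) has the shape of Hal\'asz's theorem; compare the
function field version of A.~Granville, A.~J.~Harper and K.~Soundararajan
\cite{GHS}. In the Poisson case, the hypotheses of \cite{BN} imply
(\ref{prime}). The same criterion governs an individual sequence of weights.

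\begin{thm}\label{T3}
Let $d$ be bounded, $\liminf_{x\to\infty}x^{-1}\sum_{j\le x}d_j>0$, and
$\gcd\{j:d_j>0\}=1$. Then $\rho_d(r,n)\to0$ as $r/n\to0$ if and only if $b=d$
satisfies $(\ref{prime})$ for every prime $p$. In that case
$\rho_d(r,n)\ll(r/n)^c$ for some $c>0$.
\end{thm}

The density assumption excludes the convergent case \cite{BG}, where the
approximation holds for a different reason, namely the presence of a giant
component. Taking for $d$ the indicator of a set gives the following.

\begin{cor}\label{C1}
Let $A\subset\N$ have positive lower density and $\gcd A=1$. Choose uniformly a
permutation of $n$ points with all cycle lengths in $A$. Its cycle counts
$k_j$, $j\in A$, $j\le r$, approach independent Poisson variables with means
$1/j$ in total variation for every $r=\ro(n)$ if and only if $A\setminus p\N$
has positive lower density for every prime $p$. The distance is then
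$\rO((r/n)^c)$ for some $c>0$.
\end{cor}

For finitely many cycle lengths, Poisson limits were obtained for certain
classes of sets $A$ by A.~L.~Yakymiv \cite{Y} and F.~Benaych-Georges \cite{Be}.

Finally, we relax the upper bound on the weights.

\begin{thm}\label{T4}
Let $B_j\ge\theta'>0$. The pair $(\theta',B)$ is admissible if and only if
\begin{equation}\label{K}
 n^{-\theta'}\sum_{k\le N}B_{n+1-k}\,k^{\theta'-1}\to0
 \qquad\text{whenever } n\to\infty,\ N=\ro(n).
\end{equation}
In that case, uniformly in $1\le r\le n$,
\[
 R(\theta',B;r,n)\ll W(r,n):=n^{-\theta'}\max_{m\le n}\sum_{k=1}^m
 B_{m+1-k}\,k^{\theta'-1}\min\{1,r/k\}.
\]
\end{thm}

\begin{cor}\label{C2}
Let $d_j\ge\theta'$ and $\sum_{j\le x}d_j^q\ll x$, where $q\ge1$,
$\theta'>1/q$, and $\theta'\ne1+1/q$. Then
$\rho_d(r,n)\ll(r/n)^{\min\{1,\theta'-1/q\}}$.
\end{cor}

Theorems \ref{T2} and \ref{T4} relax the two bounds one at a time. We do not
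treat weights that are both unbounded and not bounded away from zero.

\section{Proof of the Fundamental Lemma}

Fix $1\le r\le n$, write $\rho=\rho_d(r,n)$, and set
\[
 T=\sum_{j\le r}j\xi_j,\qquad S=\sum_{r<j\le n}j\xi_j,\qquad
 f(m)=P(S=m),\qquad P_m=P(S+T=m)
\]
for $m\in\Z$. The Poisson identity
$\E\,\xi_j\varphi(\xi_j)=\lambda_j\E\,\varphi(\xi_j+1)$ gives the standard
recurrences
\begin{equation}\label{rec}
 mf(m)=\sum_{r<j\le n}d_jf(m-j),\qquad mP_m=\sum_{j\le n}d_jP_{m-j},\qquad m\in\Z.
\end{equation}
In particular, $P_m\le\theta''/m$ for $m\ge1$ if all $d_j\le\theta''$.

\begin{lem}\label{L1}
We have $2P_n\rho=\E|f(n-T)-P_n|$ and, for every real $a$,
\[
 nP_n\rho\le\E\big|(n-T)f(n-T)-a\big|+\sum_{j\le r}d_jP_{n-j}.
\]
\end{lem}

\begin{proof}
The conditional law of $(\xi_1,\dots,\xi_r)$ has density $f(n-T)/P_n$ with
respect to the unconditional law. This gives the identity (cf.\ \cite{ABT},
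p.~60). Since $P_n=\E f(n-T)$ and $\E|X-\E X|\le2\E|X-a|$, we obtain
$nP_n\rho\le\E|nf(n-T)-a|$. It remains to note that
$\E\,Tf(n-T)=\sum_{j\le r}d_jP_{n-j}$ by the Poisson identity.
\end{proof}

\begin{lem}\label{L2}
Let $\sum_{j\le x}d_j\le Cx$ for $0<x\le n$, where $C\ge1$, and put
$c_0=\re^{-4C^2}/2$. Then
\[
 nP_n\ge c_0\min_{j\le n}d_j,\qquad \sum_{m\le n}mP_m\ge c_0\sum_{j\le n/2}d_j.
\]
\end{lem}

\begin{proof}
Let $N=n/(4C)$. By Markov's inequality, $\sum_{j\le N}j\xi_j\le n/2$ with
probability at least $1/2$. Also $\sum_{N<j\le n}\lambda_j\le Cn/N=4C^2$. Hence
$P(S+T\le n/2)\ge c_0$, and both claims follow from (\ref{rec}).
\end{proof}

For a power series $U(z)=\sum U_kz^k$, put $\|U\|=\sum_k|U_k|$ and
$\|U\|_n=\sum_{k\le n}|U_k|$. Both are submultiplicative. Given a minorant $b$,
define
\[
 \alpha=1-\frac1r,\quad \Phi(z)=\frac{1-z}{1-\alpha z},\quad
 F(z)=\exp\bigg\{\sum_{r<j\le n}\frac{b_j}{j}(z^j-1)\bigg\},\quad G=\Phi F.
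\]
We have $\|\Phi\|=2$. For $u\in\Z_+$, the function
\begin{equation}\label{shift}
 \frac{1-z^u}{\Phi(z)}=1-z^u+\frac{z+\cdots+z^u}{r}
\end{equation}
is a polynomial of norm at most $2+u/r$.

\begin{lem}\label{L3}
Let $b_j\le d_j\le\theta''$. For $m\le n$ and $u\in\Z_+$,
\[
 |mf(m)-(m-u)f(m-u)|\le\theta''(2+u/r)\|G\|_n,
\]
and the same holds with $P_m$ in place of $f(m)$. If $r\le n/2$, then
\begin{equation}\label{basic}
 nP_n\rho\ll\|G\|_n+r/n.
\end{equation}
\end{lem}

\begin{proof}
By (\ref{rec}), the difference is at most $\theta''\|(1-z^u)\E z^S\|_n$. Since
$d_j\ge b_j$, the series $\E z^S$ is the product of $F$ and a probability
generating function. Now use (\ref{shift}). The same argument applies to
$\E z^{S+T}$. To get (\ref{basic}), take $a=nf(n)$ in Lemma~\ref{L1}, and use
$\E T\le\theta''r$ and $P_{n-j}\le2\theta''/n$ for $j\le r$.
\end{proof}

\begin{lem}\label{L4}
If $b_j\equiv\theta\in(0,1]$, then $\|G\|\le8\re^4(r/n)^\theta$.
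\end{lem}

\begin{proof}
Let $\beta=1-1/n$. We have $\sum_{j\le n}(1-\beta^j)/j\le1$ and
$\sum_{j>n}\beta^j/j\le1$, and the same holds for $\alpha$ and $r$. Therefore
\[
 \sum_{r<j\le n}\frac{z^j}{j}=\log\frac{1-\alpha z}{1-\beta z}+V(z),\qquad \|V\|\le4.
\]
Consequently,
\[
 G(z)=F(0)\,\re^{\theta V(z)}\,\frac{1-z}{1-\beta z}\,\big(1-Y(z)\big)^{1-\theta},
 \qquad Y(z)=\frac{(\beta-\alpha)z}{1-\alpha z}.
\]
Here $\|Y\|=(\beta-\alpha)/(1-\alpha)\le1$, so
$\|(1-Y)^{1-\theta}\|\le\sum_k\big|\binom{1-\theta}{k}\big|\le2$. Finally,
$\|(1-z)/(1-\beta z)\|=2$ and
$F(0)\le((r+1)/(n+1))^\theta\le2(r/n)^\theta$.
\end{proof}

The lower bound in Theorem~\ref{T1} will be proved for a general minorant.
Write $H=H_b(r,n)$. If $0\le b_j\le\theta''$, the choice $t=1/n$ shows that
\begin{equation}\label{Hlow}
 r/n\ll H\le1.
\end{equation}
We shall use the elementary inequality
\begin{equation}\label{el}
 |1-yz|\ge|1-z|/2,\qquad 0\le y\le1,\quad |z|=1.
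\end{equation}
The next lemma combines the logarithmic derivative with Parseval's identity,
as in \cite{M09} and \cite{GHS}.

\begin{lem}\label{L5}
Let $0\le b_j\le\theta''$. Then $\sum_{K<k\le2K}|G_k|\ll H$ for every $K\ge1$,
and $\|G\|_n\ll H\log(2n/r)$.
\end{lem}

\begin{proof}
By (\ref{el}), $|1-\alpha\re^{it}|\gg1/r+|t|$ for $|t|\le\pi$. Hence
$|\Phi(\re^{it})|\ll\min\{1,r|t|\}$, and the maximum principle gives
$|G(z)|\ll H$ for $|z|\le1$. Further, $zG'=QG$, where the coefficients
\[
 Q_j=b_j{\bf1}\{r<j\le n\}-1+\alpha^j,\qquad j\ge1,
\]
are bounded. Parseval's identity on the circle $|z|=\re^{-1/K}$ yields
\[
 \sum_kk^2G_k^2\re^{-2k/K}\ll H^2\sum_{j\ge1}\re^{-2j/K}\ll H^2K.
\]
The first claim follows by Cauchy's inequality. Since $F_k=0$ for
$1\le k\le r$, we have $\|G\|_r\le2F(0)=2G(0)\ll H$. Summing over dyadic blocks
between $r$ and $n$ gives the second claim.
\end{proof}

\begin{prop}\label{P1}
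If $0\le b_j\le\theta''-\eta$ with $\eta>0$, then $R(b,\theta'';r,n)\gg H$ for
$1\le r\le n$. The constant depends on $\theta''$ and $\eta$ only.
\end{prop}

\begin{proof}
Write $R=R(b,\theta'';r,n)$ and assume first that $r\le n/2$. For arbitrary
$\e_j\in[0,1]$, take
\[
 d_j=\theta''\ \ (j\le r),\qquad d_j=b_j\ \ (r<j\le n/2),\qquad
 d_j=b_j+\eta\e_j\ \ (n/2<j\le n).
\]
Then $P_n>0$, since $d_1>0$. With $F_k=0$ for $k<0$, we have for $m\le n$
\begin{equation}\label{aff}
 f(m)=\kappa\bigg(F_m+\eta\sum_{n/2<j\le n}\frac{\e_j}{j}F_{m-j}\bigg),\qquad
 \kappa=\exp\bigg\{-\eta\sum_{n/2<j\le n}\frac{\e_j}{j}\bigg\}\asymp1.
\end{equation}
As $\lambda_j\ge\theta''/r$ for $j\le r$, we may write
$T=T_0+\sum_{j\le r}j\zeta_j$, where all the variables are independent and
$\zeta_j$ is Poisson with mean $\theta''/r$. The last sum equals $0$ with
probability $\re^{-\theta''}$. It equals each $s\in\{1,\dots,r\}$ with
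probability at least $\theta''\re^{-\theta''}/r$. The identity in
Lemma~\ref{L1}, the triangle inequality, and $P_n\le\theta''/n$ now give
\[
 R\gg\frac nr\sum_{s\le r}\E\big|f(n-T_0)-f(n-T_0-s)\big|.
\]
The law of $T_0$ does not depend on the $\e_j$. Insert (\ref{aff}) with
$\e_{n-k}=\gamma_k(n-k)/n$, remove $\kappa$, and compare with the case
$\e_j\equiv0$. We obtain
\begin{equation}\label{dual}
 R\gg\frac1r\sum_{s\le r}\E\bigg|\sum_{0\le k<n/2}\gamma_k
 \big(F_{k-T_0}-F_{k-T_0-s}\big)\bigg|
\end{equation}
for all $\gamma_k\in[0,1]$. By linearity and the triangle inequality,
(\ref{dual}) holds for all complex $\gamma_k$ with $|\gamma_k|\le1$.

Let $L\ge2$ be a constant to be fixed later, and suppose that
$(8\theta''+4)Lr\le n$. The implied constants below do not depend on $L$. Let
$t$ attain the maximum defining $H$, and put $w=\re^{-L/n+it}$ and
$\gamma_k=w^k$. With probability at least $1/2$, the variable $T_0$ takes a
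value $u\le2\theta''r$. For such $u$, the inner sum in (\ref{dual}) equals
\begin{equation}\label{split}
 w^u(1-w^s)F(w)-\sum_{k\ge n/2}w^k\,[z^k]\big\{z^u(1-z^s)F(z)\big\}.
\end{equation}
By (\ref{shift}), the series in braces is $G$ times a polynomial of degree at
most $n/4$ and of norm at most $3$. Lemma~\ref{L5} therefore bounds the last
sum by
\[
 3\sum_{k\ge n/4}\re^{-Lk/n}|G_k|\ll H\re^{-L/8}.
\]

In the first term of (\ref{split}), we have $|w^u|\ge\re^{-1/4}$ and, by
(\ref{el}), $|1-w^s|\ge|1-\re^{ist}|/2$. Moreover,
\[
 |F(w)|\ge|F(\re^{it})|\exp\bigg\{-\theta''\sum_{j\le n}\min\Big\{\frac1j,\frac Ln\Big\}\bigg\}
 \ge|F(\re^{it})|(\re^2L)^{-\theta''}.
\]
We also have
\[
 \frac1r\sum_{s\le r}|1-\re^{ist}|\gg\min\{1,r|t|\}.
\]
Indeed, if $r|t|\ge2\pi$, then $|\sum_{s\le r}\re^{ist}|\le\pi/|t|\le r/2$.
Otherwise $|1-\re^{ist}|\ge2s|t|/\pi$ for $s\le\max\{1,r/2\}$. Thus the average
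over $s$ of the modulus of the first term in (\ref{split}) is
$\gg HL^{-\theta''}$. Fixing $L$ large enough, we conclude that $R\gg H$.

In the remaining range $r\gg n$, take $d_j\equiv\theta''$. The variable
$\sum_{r/2<j\le r}\xi_j$ is Poisson with mean at least $\theta''/2$. Hence
$\rho\ge P(T>n)\gg1\ge H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound is trivial for $r>n/2$. For $r\le n/2$, it follows from
(\ref{basic}) with $b\equiv\theta$ and from Lemmas \ref{L2} and \ref{L4}. For
the lower bound, apply Proposition~\ref{P1} with $b\equiv\theta'$. The choice
$t=\pi$ gives $H\gg(r/n)^{\theta'}$, and (\ref{Hlow}) gives $H\gg r/n$.
\end{proof}

\section{Proof of Theorem 2}

Suppose that (\ref{prime}) holds for every prime. The multiples of a large
prime $p$ contribute at most $\theta''x/p$ to $\sum_{j\le x}b_j$. Hence there
are $\delta>0$ and $x_0\ge1$ such that
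\begin{equation}\label{unif}
 \sum_{j\le x,\ p\nmid j}b_j\ge\delta x\qquad\text{for all primes $p$ and all } x\ge x_0.
\end{equation}

\begin{lem}\label{L6}
If $0\le b_j\le\theta''$ and $(\ref{unif})$ holds, then $H\ll(r/n)^c$ for some
$c>0$.
\end{lem}

\begin{proof}
Let $0<|t|\le\pi$ and $x>\max\{x_0,\pi/|t|\}$. By Dirichlet's theorem, there
are coprime integers $a$ and $q$ with $1\le q\le2x$ and
$|t/(2\pi)-a/q|\le1/(2qx)$. Since $x>\pi/|t|$, we have $q\ge2$. Let
$\langle\cdot\rangle$ denote the distance to the nearest integer. Then
\[
 \langle jt/(2\pi)\rangle\ge\langle ja/q\rangle/2,\qquad j\le x.
\]
Put $M=18\theta''/\delta$ and $J=\{j\le x:\langle ja/q\rangle\ge1/M\}$.

If $q\le M$, then $J$ contains every $j\le x$ that is not divisible by a fixed
prime factor of $q$. If $q>M$, the integers $j\le x$ outside $J$ lie in at most
$3q/M$ classes modulo $q$. Each class contains at most $3x/q$ of them, so their
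total weight is at most $9\theta''x/M=\delta x/2$. In both cases,
$\sum_{j\in J}b_j\ge\delta x/2$. As $1-\cos2\pi v\ge8\langle v\rangle^2$, it
follows that
\[
 \sum_{j\le x}b_j(1-\cos jt)\ge cx,\qquad c=\min\{1,\delta/M^2\}.
\]
Partial summation over $(y,n]$, where $y=\max\{r,x_0,\pi/|t|\}$, gives
$|F(\re^{it})|\ll(y/n)^c$. This bound is trivial if $y\ge n$. Since $c\le1$, we
have $\min\{1,r|t|\}(y/r)^c\ll1$, and the claim follows.
\end{proof}

Without a pointwise lower bound on the weights, Lemma~\ref{L2} no longer
bounds $P_n$ from below. We find one interval on which $P_m$ is large and
extend it by means of the recurrence.

\begin{lem}\label{L7}
If $b_j\le d_j\le\theta''$ and $(\ref{unif})$ holds, then $nP_n\gg1$ for
$n\ge n_0$, where $n_0$ does not depend on $d$.
\end{lem}

\begin{proof}
Let $n$ be large. By Lemma~\ref{L2}, there are a constant $c_1>0$ and an index
$m_0\le n$ with $m_0P_{m_0}\ge c_1$. Take $r=\lceil\e n\rceil$, where
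$0<\e<1/\delta$ is a small constant. By Lemmas \ref{L5} and \ref{L6}, we can
fix $\e$ so that $3\theta''\|G\|_n\le c_1/2$. Lemma~\ref{L3} then shows that
$mP_m\ge c_1/2$ for $m_0-r\le m\le m_0$. Thus $P_m\ge c_1/(2n)$ on this
interval.

Put $h=\lfloor\delta r/(2\theta'')\rfloor$. Then $h\gg n$ and
$\sum_{h\le j\le r}d_j\ge\delta r/2$. Suppose that $P_m\ge\kappa$ for
$m_0-r\le m\le m_1$, where $m_1\ge m_0$. For $m_1<m\le\min\{n,m_1+h\}$, the
recurrence (\ref{rec}) gives
\[
 P_m\ge\frac1n\sum_{h\le j\le r}d_jP_{m-j}\ge\frac{\delta\e}{2}\,\kappa.
\]
So the interval can be extended by $h$ at the cost of a constant factor. After
$\rO(1)$ such steps it contains $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The lower bound in (\ref{two}) is Proposition~\ref{P1}. Assume $(iii)$. For
$r\le n/2$ and $n\ge n_0$, the upper bound in (\ref{two}) follows from
(\ref{basic}), (\ref{Hlow}), and Lemmas \ref{L5} and \ref{L7}. In the other
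cases it is trivial, since then $H\gg1$. Lemma~\ref{L6} now gives $(ii)$, which
implies $(i)$.

Suppose that (\ref{prime}) fails for a prime $p$. Along a sequence of integers
$N\to\infty$, we have $\sum_{j\le N,\,p\nmid j}b_j=\e_NN$ with $\e_N\to0$. Put
$r=\lfloor\sqrt{\e_N}\,N\rfloor+1$. Then
\begin{equation}\label{fail}
 r=\ro(N),\qquad \sum_{r<j\le N,\ p\nmid j}\frac{b_j}{j}\le\sqrt{\e_N}\to0.
\end{equation}
The choice $t=2\pi/p$ shows that $H_b(r,N)$ is bounded away from zero. By
Proposition~\ref{P1}, $(i)$ fails. This proves the equivalence.

It remains to prove the sharpness of (\ref{two}). For $b\equiv\theta'$, the
proof of Theorem~\ref{T1} shows that $R\asymp H\asymp(r/n)^\theta$.

For the other extreme, fix $0<\tau\le1$ with $2\tau<\theta''$. Let the $b_j$ be
independent and equal to $0$ or $2\tau$ with probability $1/2$ each. Condition
$(iii)$ holds almost surely by the strong law of large numbers. We use the
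Paley--Zygmund theorem \cite[Chapter~V, \S8]{Zy}: if
$\sum a_j^2\log^2j<\infty$, then $\sum\pm a_j\cos jt$ converges uniformly for
almost all choices of signs. It shows that, almost surely, the partial sums of
$\sum(b_j-\tau)(\cos jt)/j$ are uniformly bounded. Hence, for $r=1$,
\[
 H_b(1,n)\asymp H_\tau(1,n)\asymp n^{-\tau},\qquad F(0)\asymp n^{-\tau}.
\]

Now $G=(1-z)F$, and the numbers $v_k=G_k/F(0)$, $k\le n$, do not depend on $n$.
For $k\ge2$, the difference $v_k-b_k/k$ is a function of $b_1,\dots,b_{k-1}$.
Thus the indicator $I_k$ of the event $|v_k|\ge\tau/k$ has conditional mean
$\pi_k\ge1/2$ given $b_1,\dots,b_{k-1}$. The partial sums of
$\sum(I_k-\pi_k)/k$ form a martingale bounded in $L^2$, so they converge.
Therefore, almost surely,
\[
 \sum_{k<n/2}|v_k|\ge\frac\tau2\log n-\rO(1).
\]
For $r=1$, we have $T_0=0$ in (\ref{dual}). Taking $\gamma_k={\rm sgn}\,G_k$
there, we obtain, for large $n$,
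\[
 R(b,\theta'';1,n)\gg n^{-\tau}\log n\asymp H_b(1,n)\log n.\qedhere
\]
\end{proof}

\section{Proof of Theorem 3 and its Corollary}

The assumption on the greatest common divisor ensures that $\rho_d(r,n)$ is
defined for all large $n$. Sufficiency and the rate follow from
Theorem~\ref{T2} with $b=d$ and $\theta''=1+\sup_jd_j$.

Suppose that (\ref{prime}) fails for $b=d$ and a prime $p$, and choose $N$ and
$r$ as in (\ref{fail}). There is a fixed $j_0$ with $p\nmid j_0$ and
$d_{j_0}>0$. Since $\e_NN\ge d_{j_0}$ for large $N$, we have $r\to\infty$. Let
$X=\sum_{j\le N}j\xi_j$, and let $\mathcal B$ be the event that $\xi_j>0$ for
some $j\in(r,N]$ not divisible by $p$. By (\ref{fail}), $P(\mathcal B)\to0$.

Lemma~\ref{L2} and the density assumption give
$\E\,X{\bf1}\{X\le N\}\ge c_1N$ with a constant $c_1>0$. Hence
$P(c_1N/2<X\le N)\ge c_1/2$. So there is $n\in(c_1N/2,N]$ with $P(X=n)>0$ and
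\[
 P(\mathcal B\mid X=n)\le2P(\mathcal B)/c_1\to0.
\]
Given $X=n$, the vector $(\xi_1,\dots,\xi_n)$ has the law (\ref{CR}), and
$T\equiv n\pmod p$ outside $\mathcal B$. Thus the conditional probability of
this congruence tends to $1$. Its unconditional probability is at most
\[
 \max_aP\big(j_0\xi_{j_0}\equiv a\ ({\rm mod}\ p)\big),
\]
which is a constant less than $1$. Therefore $\rho_d(r,n)$ does not tend to
zero, although $r/n\to0$. This proves Theorem~\ref{T3}. Corollary~\ref{C1} is
the case $d_j={\bf1}\{j\in A\}$. \qed

\section{Proof of Theorem 4 and its Corollary}

In this section we write $\tau=\theta'$ and $W=W(r,n)$, and we put
\[
 D_k=[z^k](1-z)^{-\tau}\asymp(k+1)^{\tau-1},\qquad
 U(m)=m^{-\tau}\sum_{k\le m}B_{m+1-k}k^{\tau-1}.
\]
Since $B_j\ge\tau$, we have $W\gg r/n$.

\begin{lem}\label{L8}
Condition $(\ref{K})$ implies that $\sum_{j\le x}B_j\ll x$, that $U$ is
bounded, and that $W\to0$ as $r/n\to0$.
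\end{lem}

\begin{proof}
By (\ref{K}), there are $\e\in(0,1)$ and $n_1$ such that
\[
 n^{-\tau}\sum_{k\le\e n}B_{n+1-k}k^{\tau-1}\le1,\qquad n\ge n_1.
\]
Sum this over $n_1\le n\le2x$. For each sufficiently large $j\le x$, the term
$B_j$ receives a coefficient of at least
$(2j)^{-\tau}\sum_{k\le\e j}k^{\tau-1}\gg1$. This proves the first claim. It
follows that the terms with $k>\e m$ contribute $\rO(1)$ to $U(m)$, and so $U$
is bounded.

Let $r=\ro(n)$ and $N=\sqrt{rn}$. The terms with $k>N$ contribute at most
$(r/N)\sup U=\ro(1)$ to $W$. If $m\le\sqrt{Nn}$, the terms with $k\le N$
contribute at most $(m/n)^\tau\sup U=\ro(1)$. If $m>\sqrt{Nn}$, then
$N=\ro(m)$, and they contribute $\ro(1)$ by (\ref{K}).
\end{proof}

Let $\tau\le d_j\le B_j$. Write $T=T_1+T_2$ and $S=S_1+S_2$ with four
independent summands. Here $T_1$ and $S_1$ correspond to the weights $\tau$,
while $T_2$ and $S_2$ correspond to the weights $d_j-\tau$. Put $g(k)=P(S_1=k)$,
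so that $g(k)=0$ for $1\le k\le r$.

\begin{lem}\label{L9}
We have $g(0)\ll(r/n)^\tau$ and $g(k)\ll n^{-\tau}k^{\tau-1}$ for $r<k\le n$.
Further,
\begin{align}
 |g(k)-g(k-1)|&\ll n^{-\tau}k^{\tau-2}, && r+2\le k\le n,\label{gdiff}\\
 P(T_1=k-1)&\ll r^{-\tau}k^{\tau-1}\min\{1,r/k\}, && k\ge1.\label{T1b}
\end{align}
\end{lem}

\begin{proof}
For $r\le k\le n$, we have
$P(S_1\le k)\le\exp\{-\tau\sum_{k<j\le n}1/j\}\ll(k/n)^\tau$. By (\ref{rec}),
$kg(k)=\tau P(S_1<k-r)$ for $k\le n$. This gives the first two bounds and the
identity
\[
 k\big(g(k)-g(k-1)\big)=\tau g(k-r-1)-g(k-1).
\]
If $k\ge r+2$, then either $g(k-r-1)=0$ or $k-r-1\ge k/2$. Hence (\ref{gdiff})
holds.

Next, $P(T_1=k)\le D_k\exp\{-\tau\sum_{j\le r}1/j\}\ll r^{-\tau}(k+1)^{\tau-1}$
for all $k\ge0$. For $k>r$, the recurrence improves this to
\[
 kP(T_1=k)=\tau\sum_{j\le r}P(T_1=k-j)\ll r^{1-\tau}k^{\tau-1}.
\]
These two bounds give (\ref{T1b}).
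\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
Assume (\ref{K}). By Lemma~\ref{L8}, it suffices to prove that $\rho\ll W$, and
we may suppose that $r\le n/2$. Lemmas \ref{L8} and \ref{L2} give $\E T\ll r$
and $nP_n\gg1$.

We first bound the last sum in Lemma~\ref{L1}. We have
$P(S_1+T_1=k)\ll n^{-\tau}(k+1)^{\tau-1}$. Conditioning on $S_2+T_2$ in
(\ref{rec}) therefore shows that $mP_m\ll\sup U\ll1$ for $m\le n$. Hence
\begin{equation}\label{last}
 \sum_{j\le r}d_jP_{n-j}\ll r/n\ll W.
\end{equation}

Put $d_j^*=d_j{\bf1}\{r<j\le n\}$ for $j\in\Z$, and let
$I(m)=\sum_{k>r}g(k)d^*_{m-k}$. By (\ref{rec}),
\begin{equation}\label{dec}
 mf(m)=g(0)\,\E\,d^*_{m-S_2}+\E\,I(m-S_2).
\end{equation}
Conditioning on $S_2+T_2$ and using (\ref{T1b}), we get
\begin{equation}\label{atom}
 g(0)\,\E\,d^*_{n-T-S_2}\ll W.
\end{equation}
For $m\le n$, we have
\[
 I(m)-I(m-1)=g(r+1)d^*_{m-r-1}+\sum_{k\ge r+2}\big(g(k)-g(k-1)\big)d^*_{m-k}.
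\]
By (\ref{gdiff}), the last sum is $\rO(W/r)$. The first term, summed over $r$
consecutive values of $m$ ending at some $m_1\le n$, is
\[
 \ll n^{-\tau}r^{\tau-1}\sum_{r<k\le2r}d^*_{m_1-k}\ll W.
\]
Consequently,
\begin{equation}\label{Ilip}
 |I(m)-I(m-u)|\ll(1+u/r)W,\qquad m\le n,\quad u\in\Z_+.
\end{equation}
Apply Lemma~\ref{L1} with $a=\E\,I(n-S_2)$. By (\ref{last})--(\ref{Ilip}), we
obtain $\rho\ll(1+\E T/r)W\ll W$.

Conversely, suppose that (\ref{K}) fails. Then there are integers $n\to\infty$
and $1\le N=\ro(n)$ for which the expression in (\ref{K}) is bounded away from
zero. Take $d_j=B_j$ for $n-N<j\le n$ and $d_j=\tau$ otherwise. Under
(\ref{CR}), a vector $\bar s$ with $\ell(\bar s)=n$ has probability
proportional to $\prod_j\lambda_j^{s_j}/s_j!$. For large $n$, the sum of these
products over the vectors having a component larger than $n-N$ is
\[
 \sum_{k\le N}\lambda_{n+1-k}D_{k-1}\gg n^{\tau-1}.
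\]
The sum over the remaining vectors is at most $D_n\ll n^{\tau-1}$. Hence such a
component is present with $\mu_n$-probability bounded away from zero.

Take $r=\lceil\sqrt{nN}\,\rceil=\ro(n)$. When that component is present,
$\sum_{j\le r}jk_j<N$. On the other hand,
\[
 P(T<N)\le\exp\bigg\{-\tau\sum_{N\le j\le r}\frac1j\bigg\}\to0.
\]
So $\rho_d(r,n)$ does not tend to zero, and the pair $(\theta',B)$ is not
admissible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Take $B=d$, and let $q'$ be the exponent conjugate to $q$. The $\ell^{q'}$-norm
of the sequence $k^{\tau-1}\min\{1,r/k\}$, $k\le n$, is $\rO(r^{\tau-1/q})$ if
$1/q<\tau<1+1/q$. It is $\rO(rn^{\tau-1-1/q})$ if $\tau>1+1/q$. H\"older's
inequality therefore gives $W(r,n)\ll(r/n)^{\min\{1,\tau-1/q\}}$. The
expression in (\ref{K}) is at most $W(N,n)$, so (\ref{K}) holds and
Theorem~\ref{T4} applies.
\end{proof}

\end{document}
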